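\documentclass[11pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{maintheorem}{Theorem}

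\title{\textsc{zero-cycles on severi-brauer varieties and grothendieck-witt groups of algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grothendieck-Witt group of a central simple algebra with orthogonal involution is shown to be a Chow-Witt group of zero-cycles on its Severi-Brauer variety. More generally, the Witt group of a central simple algebra with an involution of any type is presented by generators and relations coming from the points and curves of a projective homogeneous variety. The base field is any field of characteristic different from $2$, and there is no restriction on the index of the algebra.
\end{abstract}

\section{Introduction}

\emph{Severi-Brauer varieties} are the twisted forms of projective spaces. They make it possible to study a central simple algebra $A$ by commutative means, because $A$ is split at every point of its Severi-Brauer variety $X$. Two basic results say that the low-degree K-theory of $A$ can be reassembled from these points:
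\[
\mathrm{CH}_0(X)\cong \K_0(A),\qquad A_0(X,\K_1)\cong \K_1(A).
\]
The first is due to Panin \cite{panin} and the second to Merkurjev and Suslin \cite{ms}. Here $A_0(X,\K_n)$ is the group of zero-cycles with coefficients in the $n$-th Milnor K-group, modulo residues from curves \cite{rost}. This paper proves the Hermitian counterpart of these formulas: the Witt and Grothendieck-Witt groups of $A$ are groups of zero-cycles.

For split projective spaces, Hermitian invariants are well understood. The Witt group was computed by Arason \cite{arason}, and there are projective bundle formulas for Grothendieck-Witt groups \cite{walter}, for Grothendieck-Witt spectra \cite{rohrbach} and for Chow-Witt groups \cite{fasel13}. In the non-split case, Qu\'eguiner-Mathieu and Tignol \cite{qmt} identify the Witt group of hermitian forms of orthogonal type over a division algebra with a Witt group of vector bundles on $X$. For quaternion algebras they also identify it with a Witt group of zero-cycles on the conic $X$, building on work of Pfister \cite{pfister}; see also \cite{xie}.

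Semi-orthogonal decompositions give access to the Witt groups of the derived category of $X$. These agree with the cohomology of the Gersten-Witt complex when $\dim X\leq 3$. In general the two are only related by a spectral sequence \cite{bw}, in which the group of zero-cycles can receive differentials. The method used here therefore works with cycles directly.

In the statements below, $F$ is a field of characteristic different from $2$ and $A$ is a central simple algebra of degree $d$ over a field $Z$, with an involution $\sigma$ whose fixed field in $Z$ is $F$. A field extension $K/F$ \emph{splits} $(A,\sigma)$ if $A_K=A\otimes_FK$ is split over its centre when $\sigma$ is orthogonal or unitary, and if $A_K$ has index at most $2$ when $\sigma$ is symplectic. A projective $F$-variety $Y$ is \emph{adapted} to $(A,\sigma)$ if, for every splitting field $K$, the set $Y(K)$ is non-empty and any two of its elements are the images of $0$ and $\infty$ under a morphism $\PP^1_K\to Y$. The principal examples are
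\[
\SB(A),\qquad R_{Z/F}\SB(A),\qquad \SB_2(A)
\]
in the orthogonal, unitary and symplectic case, respectively. The Witt group of hermitian forms over $(A_K,\sigma)$ twisted by a $K$-line $M$ is written $\W(A_K,M)$, and $\omega$ denotes dualizing modules over $F$.

\begin{maintheorem}\label{main:witt}
Let $Y$ be adapted to $(A,\sigma)$. Then residues and transfers form an exact sequence
\[
\bigoplus_{\Gamma\subset Y}\W(A_{F(\Gamma)},\omega)\xrightarrow{\ \partial\ }
\bigoplus_{y\in Y}\W(A_{F(y)},\omega)\xrightarrow{\ \Tr\ }\W(A,\sigma)\longrightarrow 0,
\]
where $\Gamma$ runs over the integral curves and $y$ over the closed points of $Y$.
\end{maintheorem}

For the principal examples, each summand on the left and in the middle is the Witt group of a field, or of a quadratic or quaternion algebra with its standard involution. By Jacobson's theorem on trace forms, it is a group of Witt classes of ordinary quadratic forms. Thus theorem \ref{main:witt} describes the Witt group of every central simple algebra with involution in terms of quadratic forms over commutative fields.

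If $\sigma$ is orthogonal, then $X=\SB(A)$ carries a line bundle $\mc L$ which is a form of $\OO(-2)$, and more can be said. Let $I^n(A,\sigma)\subset\W(A,\sigma)$ be the subgroup generated by the transfers of the groups $I^n(K)\subset \W(K)\cong\W(A_K,\omega)$, where $K$ runs over the finite splitting fields.

\begin{maintheorem}\label{main:gw}
Let $\sigma$ be orthogonal and $X=\SB(A)$.
\begin{enumerate}[label=(\roman*)]
\item The transfer is an isomorphism $\CHW_0(X,\mc L)\cong\GW(A,\sigma)$.
\item The base change map $\CHW_0(X,\mc L)\to\CHW_0(X_{F(X)},\mc L)\cong\GW(F(X))$ is injective.
\item The subgroups $I^n(A,\sigma)$ have zero intersection, and for $n\geq0$
\[
I^n(A,\sigma)/I^{n+1}(A,\sigma)\cong
\coker\bigl(H_1(X,\W/I^n)\to A_0(X,\K_n)/2\bigr),
\]
where $H_1(X,\W/I^n)$ is the homology of the $\mc L$-twisted Gersten-Witt complex modulo the $n$-th step of its fundamental filtration.
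\end{enumerate}
\end{maintheorem}

Statement (ii) has no analogue for $\K_1$-zero-cycles, where the corresponding kernel is $\mathrm{SK}_1(A)$. Statement (iii) gives a complete system of invariants for Witt classes of hermitian forms. For split $A$ it is Milnor's conjecture on quadratic forms, which is used in the proof.

The last main theorem compares algebras that need not be Morita equivalent.

\begin{maintheorem}\label{main:unitary}
Let $(A,\sigma)$ and $(A',\sigma')$ be central simple $Z$-algebras with unitary involutions over $F$. If $A$ and $A'$ generate the same subgroup of $\mathrm{Br}(Z)$, then $\W(A,\sigma)\cong\W(A',\sigma')$ as $\W(F)$-modules.
\end{maintheorem}

The inverse of the transfer is obtained by decomposing a hermitian form into the eigenspaces of a self-adjoint operator. Two operators span a pencil whose spectral curve is a plane curve, and this curve provides a rational equivalence between the two decompositions. The idea of inverting a transfer by means of maximal commutative subalgebras is that of \cite{ms}. The passage from symmetric matrices of linear forms to self-dual sheaves on plane curves is classical, see \cite{beauville}.

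Two questions remain open. The image of $H_1(X,\W/I^n)$ in theorem \ref{main:gw}(iii) is not made explicit. It is also not decided here whether, in index at least $8$, every unramified $\mc L$-valued Witt class over $F(X)$ comes from $(A,\sigma)$.

Section \ref{sub:res} collects what is needed about transfers and residues. Section \ref{sub:cycles} derives the basic relation between zero-cycles, and section \ref{sub:spectral} constructs the spectral cycle of a form. The main theorems are proved in section \ref{sub:proofs}.

\section{The zero-cycle formula for algebras with involution}

\subsection{Transfers and residues of hermitian forms}\label{sub:res}

The material in this section is standard, cf.\ \cite{gille}. Short proofs are included for the properties on which the rest of the paper depends.

Modules are finitely generated right modules. For a commutative $F$-algebra $R$ and an $R$-module $M$, a \emph{form over $A_R$ with values in $M$} is a hermitian pairing $V\times V\to A\otimes_FM$. Forms are non-degenerate unless stated otherwise.

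\begin{lemma}\label{lem:lift}
Let $R\to R'$ be finite locally free, let $M$ be an $R$-module and set $M'=\Hom_R(R',M)$. Let $V$ be an $A_{R'}$-module. Evaluation at $1$ gives a bijection $\Tr$ from the forms on $V$ over $A_{R'}$ with values in $M'$ to the forms on $V$ over $A_R$ with values in $M$ for which all elements of $R'$ are self-adjoint.
\end{lemma}

\begin{proof}
The inverse sends $h$ to the form $(v,w)\mapsto(r\mapsto h(v,wr))$. Non-degeneracy is preserved in both directions, since
\[
\Hom_{A_{R'}}(V,A\otimes M')=\Hom_{A_R}(V,A\otimes M).\qedhere
\]
\end{proof}

The preimage of $h$ is called its \emph{lift} to $R'$. The formula shows that lifting is transitive and commutes with base change. For a finite extension $K/F$, set $\omega_K=\Hom_F(K,F)$. Lemma \ref{lem:lift} then defines transitive transfer maps
\[
\Tr_{K'/K}\colon\W(A_{K'},\omega_{K'})\longrightarrow\W(A_K,\omega_K),
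\]
and similarly for $\GW$.

Let $C$ be a regular integral projective curve over $F$, with generic point $\eta$ and dualizing sheaf $\omega=\omega_C$. Write $\res$ for the composition
\[
H^0(C,\omega_\eta/\omega)\to H^1(C,\omega)\to F.
\]
For a closed point $c$, the map $a\mapsto(\lambda\mapsto\res(\lambda a))$ identifies $\omega(c)/\omega$ with $\omega_{F(c)}$. By d\'evissage \cite{qss}, the Witt group $T_C$ of finite length $A\otimes\OO_C$-modules with forms valued in $\omega_\eta/\omega$ is therefore
\[
T_C=\bigoplus_{c\in C}\W(A_{F(c)},\omega_{F(c)}).
\]
Let $(V,h)$ be a form over $A_{F(C)}$ with values in $\omega_\eta$. Choose a coherent $A\otimes\OO_C$-lattice $\Lambda$ in $V$ which is contained in its dual lattice $\Lambda^\#$. The class of $\Lambda^\#/\Lambda$ in $T_C$ depends only on the Witt class of $h$. Its components are the \emph{residues} $\partial_ch$.

\begin{lemma}\label{lem:reciprocity}
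Let $h\in\W(A_{F(C)},\omega_\eta)$.
\begin{enumerate}[label=(\roman*)]
\item If $f\colon C\to C'$ is a finite morphism of regular integral projective curves and $c'\in C'$ is a closed point, then
\[
\partial_{c'}\Tr h=\sum_{f(c)=c'}\Tr_{F(c)/F(c')}\partial_ch.
\]
\item If $C$ is a scheme over a finite extension $k/F$, then $\sum_c\Tr_{F(c)/k}\partial_ch=0$ in $\W(A_k,\omega_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), recall that $f_*\omega_C=\mc Hom(f_*\OO_C,\omega_{C'})$ and that evaluation at $1$ is compatible with $\res$. Hence direct image defines a map $T_C\to T_{C'}$ which is the transfer on each summand. By the adjunction in the proof of lemma \ref{lem:lift}, the dual of $f_*\Lambda$ with respect to $\Tr h$ is $f_*(\Lambda^\#)$. This proves (i).

For (ii), the sum is the class of the induced form on $H^0(\Lambda^\#/\Lambda)$. The reduced trace $A\to Z\to F$ identifies $\Lambda^\#$ with $\mc Hom(\Lambda,\omega)$. In the exact sequence
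\[
H^0(\Lambda^\#)\longrightarrow H^0(\Lambda^\#/\Lambda)\longrightarrow H^1(\Lambda),
\]
the two maps are then transposes of each other up to sign, by Serre duality. So the image of the first map is an $A_k$-submodule equal to its own orthogonal complement, and the form is metabolic.
\end{proof}

\subsection{Zero-cycles with hermitian coefficients}\label{sub:cycles}

In this section the two groups of zero-cycles are defined, and it is shown that a family of forms over a cover of $\PP^1$ has rationally equivalent fibers. First, the principal examples need to be justified.

\begin{lemma}\label{lem:adapted}
The varieties $\SB(A)$, $R_{Z/F}\SB(A)$ and $\SB_2(A)$ are adapted to $(A,\sigma)$ when $\sigma$ is orthogonal, unitary and symplectic, respectively.
\end{lemma}

\begin{proof}
The $K$-points are the right ideals of $A_K$ of reduced dimension $1$, $1$ and $2$, respectively. They exist exactly when $K$ splits $(A,\sigma)$, and $A_K^\times$ acts transitively on them \cite[\S1]{kmrt}. The rational map $t\mapsto(1+ta)I$ extends to $\PP^1_K$ and joins $I$ to $aI$.
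\end{proof}

Fix an adapted variety $Y$. For an integral curve $\Gamma\subset Y$ with normalization $C$, the map $\partial$ of theorem \ref{main:witt} is the sum of the residues $\partial_c$, each followed by the transfer to the image of $c$ in $Y$. Set
\[
H_0(Y,A)=\coker\partial.
\]

Now suppose that $\sigma$ is orthogonal and $Y=X=\SB(A)$. Let $\mc I\subset A\otimes\OO_X$ be the tautological right ideal, let $\mc T=\sigma(\mc I)$, and let $\mc L$ be the line bundle $\mc I\mc T\subset A\otimes\OO_X$. Over any $X$-scheme, a form $(V,h)$ with values in $M$ defines a symmetric form
\[
(v\otimes a,w\otimes b)\longmapsto\sigma(a)h(v,w)b
\]
on $V\otimes_A\mc T$, with values in $M\otimes\mc L$. This is a Morita equivalence, cf.\ \cite[sections 2 and 3]{qmt}. It respects dual lattices and transfers. Consequently $H_0(X,A)$ is the homology in degree zero of the Gersten-Witt complex of $X$, twisted by $\mc L$ and indexed by dimension.

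The \emph{Chow-Witt group} $\CHW_0(X,\mc L)$ of \cite{bm,fasel08} is a quotient of
\[
\bigoplus_{y}\GW(F(y),\omega\otimes\mc L)=\bigoplus_y\GW(A_{F(y)},\omega).
\]
An element of the Grothendieck-Witt group of a field is determined by its Witt class and its rank. The relations come from the pairs $(h,g)$ on a curve $\Gamma$, where $h$ is a Witt class of even rank and $g\in F(\Gamma)^\times$ represents its signed discriminant. Such a pair has residue $(\partial_ch,\operatorname{ord}_cg)$ at $c$. In cohomological notation, the group is $\CHW^{d-1}(X,\omega_X\otimes\mc L)$.

The two cases are treated together. From now on, either
\[
(G,H)=(\W,H_0(Y,A))\qquad\text{or}\qquad(G,H)=(\GW,\CHW_0(X,\mc L)),
\]
where $Y=X$ in the second case. Transfers to $F$ induce a homomorphism
\[
p\colon H\longrightarrow G(A,\sigma).
\]
For $\W$ this is lemma \ref{lem:reciprocity}(ii). For $\GW$ one also uses that principal divisors have degree zero, and that an element of $\GW(A,\sigma)$ is determined by its Witt class and its dimension.

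If $K/F$ is finite, $y\in Y(K)$ and $h\in G(A_K,\omega_K)$, write $[y,h]\in H$ for the class of the transfer of $h$ to the closed point underlying $y$.

\begin{proposition}\label{prop:fibers}
Let $C$ be a regular integral projective curve, $f\colon C\to Y$ a morphism, and $\pi\colon C\to\PP^1_F$ a finite morphism whose fibers over $0$ and $\infty$ are reduced. Let $\mc V$ be a vector bundle on $C$ with a form over $A\otimes\OO_C$, with values in the relative dualizing sheaf $\omega_\pi$. Then
\[
\sum_{\pi(c)=0}[f(c),\mc V_c]=\sum_{\pi(c)=\infty}[f(c),\mc V_c]
\]
in $H$, where $\mc V_c$ denotes the fiber of $\mc V$ at $c$.
\end{proposition}

\begin{proof}
The statement makes sense because $\omega_\pi$ restricts to $\omega_{F(c)}$ at each point of the two reduced fibers.

For every $h\in\W(A_{F(C)},\omega_\eta)$, the sum $\sum_c[f(c),\partial_ch]$ vanishes in $H_0(Y,A)$. If $f$ is not constant, this is lemma \ref{lem:reciprocity}(i) for the map from $C$ to the normalization of $f(C)$. If $f$ is constant with image $y$, it is lemma \ref{lem:reciprocity}(ii) with $k=F(y)$. The same holds in $\CHW_0(X,\mc L)$ for pairs $(h,g)$. Indeed, the transfer of a form of even rank has as its discriminant the norm of the discriminant, and the push-forward of $\operatorname{div}(g)$ is the divisor of the norm of $g$, or zero if $f$ is constant.

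Let $t$ be the coordinate on $\PP^1$. Using $\omega_C=\omega_\pi\otimes\pi^*\omega_{\PP^1}$, set
\[
h=\Bigl(\mc V_\eta\otimes\frac{dt}{t}\Bigr)\perp\bigl(\mc V_\eta\otimes(-dt)\bigr).
\]
At the points over $0$ and $\infty$, the functions $t$ and $t^{-1}$ are respective uniformizers. Since $dt$ has a double pole at $\infty$ and no other zero or pole, the second summand has no residues. The first summand has residue $\mc V_c$ at each point over $0$, residue $-\mc V_c$ at each point over $\infty$, and no other residues. This proves the result for $\W$.

For $\GW$, let $r$ be the rank of the symmetric form corresponding to $\mc V_\eta$. Then $h$ has discriminant $t^r$, and the pair $(h,t^r)$ has the required residues.
\end{proof}

\begin{corollary}\label{cor:iota}
Let $K$ be a finite splitting field. Then $\iota_K(h)=[y,h]$ does not depend on $y\in Y(K)$, and $\iota_{K'}=\iota_K\circ\Tr_{K'/K}$ for every finite extension $K'/K$.
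\end{corollary}

\begin{proof}
Join two points by a morphism $\PP^1_K\to Y$, and apply proposition \ref{prop:fibers} to $\PP^1_K\to\PP^1_F$ and a constant form. For the second statement, compute $\iota_{K'}$ with a point defined over $K$.
\end{proof}

\subsection{Constructing zero-cycles from self-adjoint operators}\label{sub:spectral}

This section constructs the inverse of $p$. Throughout, $F$ is assumed to be infinite, $k/F$ is a finite extension, and $(V,h)$ is a non-zero form over $A_k$ with values in $\omega_k$. The field $k$ need not split $(A,\sigma)$.

Let $J\subset\End_{A_k}(V)$ be the $k$-vector space of self-adjoint operators. Over an algebraic closure $\Omega$ of $k$, the space $J$ has the following description \cite[\S2]{kmrt}.
\[
\begin{array}{l|l|c|c}
\sigma & J_\Omega & N & e\\ \hline
\text{orthogonal} & \text{symmetric $n\times n$ matrices} & \det & d\\
\text{unitary} & \text{all $n\times n$ matrices} & \det & 2d\\
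\text{symplectic} & \text{alternating $2n\times 2n$ matrices} & \operatorname{Pf} & 2d
\end{array}
\]
Here $\dim_kV=ne$, and the form $N$ of degree $n$, normalized by $N(1)=1$, is defined over $k$. For $x\in J$, the polynomial $\chi_x(T)=N(T-x)$ satisfies $\chi_x(x)=0$, and $\chi_x^e$ is the characteristic polynomial of $x$ on the $k$-vector space $V$. The \emph{corank} of $z\in J_\Omega$ is the dimension of its cokernel on $V_\Omega$, divided by $e$. This is the usual corank of a matrix in the first two cases and half of it in the third.

\begin{definition}
An operator $x\in J$ is \emph{admissible} if $k[x]$ is a reduced $k$-algebra of dimension $n$.
\end{definition}

The operators with separable $\chi_x$ are admissible and form a dense open subset of $J$. Inseparable ones are allowed in order to deal with imperfect fields.

\begin{lemma}\label{lem:splits}
If there is a form over $A_K$ whose module has dimension $e$ over $K$, then $K$ splits $(A,\sigma)$.
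\end{lemma}

\begin{proof}
The dimension of a module over a central simple algebra is divisible by the product of the degree and the index. This settles all cases in which $Z\otimes_FK$ is a field. If $Z\otimes_FK=K\times K$, the form puts the two components of the module in duality. Both then have dimension $d$, so both factors of $A_K$ are split.
\end{proof}

Let $x$ be admissible and write $k[x]=\prod_iK_i$ as a product of fields. By lemma \ref{lem:lift}, $h$ lifts to $k[x]$, that is, to forms $(V_i,h_i)$ over $A_{K_i}$ with values in $\omega_{K_i}$ such that
\begin{equation}\label{eq:decomp}
h=\perp_i\Tr_{K_i/k}h_i.
\end{equation}
The minimal polynomial $\chi_x$ of $x$ is squarefree and its characteristic polynomial is $\chi_x^e$, so $\dim_{K_i}V_i=e$. Hence each $K_i$ splits $(A,\sigma)$. It also follows that $x-\tau$ has corank one for each root $\tau\in\Omega$ of $\chi_x$, since its cokernel is $V\otimes_{k[x]}\Omega$. The \emph{spectral cycle} of $h$ and $x$ is
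\[
s_k(h,x)=\sum_i\iota_{K_i}(h_i)\in H.
\]
The next lemma supplies the curves on which two spectral cycles are compared.

\begin{lemma}\label{lem:smooth}
Let $x_0\in J$ be admissible. For all $x_1$ in a dense open subset of $J_\Omega$, the plane curve
\[
C=\{(T:t_0:t_1)\mid N(T-t_0x_0-t_1x_1)=0\}\subset\PP^2
\]
is smooth.
\end{lemma}

\begin{proof}
The proof takes place over $\Omega$. If $n=1$, then $C$ is a line. If $\sigma$ is orthogonal and $n=2$, then $N$ is a non-degenerate ternary quadratic form, and any $x_1$ outside the span of $1$ and $x_0$ will do. These cases are now excluded.

A singular point of $C$ gives an element $z=T-t_0x_0-t_1x_1$ with
\[
N(z)=dN_z(1)=dN_z(x_0)=dN_z(x_1)=0.
\]
If $t_1=0$, then $z$ is a non-zero multiple of one of the finitely many elements $x_0-\tau$ with $\chi_{x_0}(\tau)=0$. These have corank one, so $dN_z\neq0$. Hence this case does not occur when $x_1$ avoids finitely many hyperplanes.

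If $t_1\neq0$, then $x_1\in\Sigma+\Omega\cdot1+\Omega\cdot x_0$, where $\Sigma$ is the cone
\[
\Sigma=\{z\mid N(z)=dN_z(1)=dN_z(x_0)=0\}.
\]
It therefore suffices to show that $\Sigma$ has codimension at least $3$ in $J_\Omega$. The elements of corank at least two form a subvariety of codimension $3$, $4$ or $6$, according to the type of $\sigma$. It remains to consider the set $U$ of elements of corank one, which has codimension $1$.

The group $\mathrm{GL}_n$, $\mathrm{GL}_n\times\mathrm{GL}_n$ or $\mathrm{GL}_{2n}$ acts transitively on $U$ by change of basis. The Gauss map $\gamma\colon z\mapsto[dN_z]$ is an equivariant map from $U$ onto a homogeneous variety $P\subset\PP(J_\Omega^\vee)$, so all its fibers have the same dimension. The variety $P$ is the Veronese variety $\PP^{n-1}$, the Segre variety $\PP^{n-1}\times\PP^{n-1}$ or the Grassmannian $\mathrm{Gr}(2,2n)$, and it spans $\PP(J_\Omega^\vee)$.

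View $1$ and $x_0$ as linear forms on $\PP(J_\Omega^\vee)$. The divisor $P_1\subset P$ cut out by $1$ is a smooth quadric with $n\geq3$, the point-hyperplane incidence variety, or the Grassmannian of isotropic planes of a symplectic form. In each case it is reduced and irreducible. If $x_0$ vanished on $P_1$, then the quotient of the two linear forms would be a regular function on $P$, hence constant, and $x_0$ would be a scalar. This is impossible, as $x_0$ is admissible and $n\geq2$. So $1$ and $x_0$ cut out a subset of codimension $2$ in $P$. Its preimage under $\gamma$ is $\Sigma\cap U$, which thus has codimension $3$ in $J_\Omega$.
\end{proof}

\begin{theorem}\label{thm:independent}
The class $s_k(h)=s_k(h,x)\in H$ does not depend on the admissible operator $x$.
\end{theorem}

\begin{proof}
Since $k$ is infinite, for any two admissible operators there is an $x_1\in J$ with separable $\chi_{x_1}$ which satisfies the conclusion of lemma \ref{lem:smooth} for both of them. It is therefore enough to prove that $s_k(h,x_0)=s_k(h,x_1)$ when $x_0$ and $x_1$ are admissible and the curve $C$ is smooth. Being a smooth plane curve, $C$ is integral.

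The equation of $C$ is monic in $T$, so the projection $\rho\colon C\to\PP^1_k$ to $(t_0:t_1)$ is finite of degree $n$. By the identity $\chi_x(x)=0$, the rule $T\mapsto t_0x_0+t_1x_1$ defines an action of $\rho_*\OO_C$ on $V\otimes_k\OO_{\PP^1_k}$ by $A$-linear self-adjoint operators. Hence
\[
V\otimes_k\OO_{\PP^1_k}=\rho_*\mc V
\]
for an $A\otimes\OO_C$-module $\mc V$. This module is torsion-free, so it is a vector bundle on $C$, and its rank is $e$.

Let $\pi$ be the composition $C\to\PP^1_k\to\PP^1_F$. By lemma \ref{lem:lift}, the constant form $h$ lifts to a form on $\mc V$ with values in $\omega_\pi$. Lemma \ref{lem:splits}, applied to the generic fiber, shows that $F(C)$ splits $(A,\sigma)$. So $Y$ has an $F(C)$-point, which extends to a morphism $f\colon C\to Y$ because $Y$ is projective.

The fibers of $\pi$ over $0$ and $\infty$ are the reduced schemes $\Spec k[x_0]$ and $\Spec k[x_1]$. Lifting commutes with base change, so the restrictions of $\mc V$ to these fibers are the lifts of $h$ to $k[x_0]$ and $k[x_1]$. By corollary \ref{cor:iota}, the two sides of the equation in proposition \ref{prop:fibers} are thus $s_k(h,x_0)$ and $s_k(h,x_1)$.
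\end{proof}

In particular, $s_k(h)$ depends only on the isometry class of $h$. The freedom to choose $x$ gives its remaining properties.

\begin{proposition}\label{prop:properties}
The spectral cycle satisfies:
\begin{enumerate}[label=(\roman*)]
\item $p(s_k(h))=\Tr_{k/F}h$;
\item $s_k(h)=[y,h]$ for every $y\in Y(k)$;
\item $s_k(h\perp h')=s_k(h)+s_k(h')$; and
\item $s_k(\Tr_{k'/k}h')=s_{k'}(h')$ for every finite extension $k'/k$ and every form $h'$ over $A_{k'}$ with values in $\omega_{k'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from (\ref{eq:decomp}). So does (ii), by computing each $\iota_{K_i}$ with the point $y$.

For (iii), choose admissible operators $x$ and $x'$ for $h$ and $h'$. After adding a scalar to $x'$, their minimal polynomials are coprime. Then $x\oplus x'$ is admissible, and its spectral cycle is the sum of the two spectral cycles.

For (iv), it may be assumed by transitivity that $k'=k(\theta)$. Choose a self-adjoint operator $x'$ for $h'$ with separable $\chi_{x'}$ of degree $n'$, and write $E=k'[x']=\prod_iK_i$. Let $K_i^s$ be the separable closure of $k$ in $K_i$. The extension $K_i/K_i^s(\theta)$ is both separable and purely inseparable, hence trivial. So $K_i$ is generated over $k$ by $\theta$ and one separable element, and is simple by the primitive element theorem. After translating the generators of the $K_i$ by scalars, their minimal polynomials are distinct. Hence $E=k[x]$ for some $x\in E$.

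This operator is self-adjoint for $\Tr_{k'/k}h'$. It is admissible, because $E$ is reduced of dimension $n'[k':k]$ over $k$. The forms $h'$ and $\Tr_{k'/k}h'$ have the same lift to $E$, so $s_k(\Tr_{k'/k}h',x)=s_{k'}(h',x')$.
\end{proof}

\subsection{Grothendieck-Witt groups as groups of zero-cycles}\label{sub:proofs}

The main theorems can now be deduced from the properties of the spectral cycle.

\begin{theorem}[Theorems \ref{main:witt} and \ref{main:gw}(i)]\label{thm:iso}
The map $p\colon H\to G(A,\sigma)$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose first that $F$ splits $(A,\sigma)$. Then $\iota_F$ is surjective by corollary \ref{cor:iota}, and $p\circ\iota_F$ is the identity, which proves the result. This covers all finite fields.

Otherwise $F$ is infinite, and by proposition \ref{prop:properties}(iii), $s_F$ defines a homomorphism $\GW(A,\sigma)\to H$. If $G=\W$, it factors through $\W(A,\sigma)$. Indeed, the split symplectic case has been excluded, so every $A$-module carries a form. Every hyperbolic form can therefore be written as $h\perp-h$, and $s_F(-h)=-s_F(h)$ because the lift of $-h$ is the negative of the lift of $h$.

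Thus there is a homomorphism $s\colon G(A,\sigma)\to H$ in both cases. By proposition \ref{prop:properties}(i), $p\circ s$ is the identity. The group $H$ is generated by the classes $[y,h]$, where $y$ is a closed point with residue field $k$ and $h$ is a form. Parts (iv) and (ii) of the same proposition give
\[
s(p[y,h])=s_F(\Tr_{k/F}h)=s_k(h)=[y,h].
\]
Hence $s\circ p$ is the identity as well.
\end{proof}

The rest of theorem \ref{main:gw} uses two deep results. Karpenko's hyperbolicity theorem \cite{karpenko} states that a non-hyperbolic orthogonal involution remains non-hyperbolic over the function field of the Severi-Brauer variety of the algebra. Equivalently, $\W(A,\sigma)\to\W(A_{F(X)},\sigma)$ is injective. Milnor's conjecture, proved in \cite{ovv}, states that $\K^M_n(K)/2\cong I^n(K)/I^{n+1}(K)$ for every field $K$ of characteristic different from $2$.

\begin{proof}[Proof of theorem \ref{main:gw}(ii) and (iii)]
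Let $E=F(X)$. As $E/F$ is separable, closed points of $X$ remain reduced over $E$, and $p$ commutes with base change to $E$. By theorem \ref{thm:iso} over $F$ and over $E$, the map in (ii) is identified with
\[
\GW(A,\sigma)\longrightarrow\GW(A_E,\sigma)\cong\GW(E).
\]
An element of the kernel has dimension zero, and its Witt class is zero by Karpenko's theorem. This proves (ii).

Transfers of quadratic forms preserve the powers of the fundamental ideal. Hence the injection $\W(A,\sigma)\to\W(E)$ maps $I^n(A,\sigma)$ into $I^n(E)$, and $\bigcap_nI^n(E)=0$ by the Arason-Pfister theorem \cite{ap}.

Let $C_*$ be the $\mc L$-twisted Gersten-Witt complex of $X$, indexed by dimension. It has a subcomplex $I^nC_*$ with the group $I^{n+i}$ at each point of dimension $i$ \cite[chapter 9]{fasel08}. By Milnor's conjecture, $I^nC_*/I^{n+1}C_*$ is the cycle complex of Milnor K-theory modulo $2$, whose homology in degree zero is $A_0(X,\K_n)/2$. The image of $I^nC_0$ in $\W(A,\sigma)$ is $I^n(A,\sigma)$, so theorem \ref{thm:iso} gives
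\[
H_0(C_*/I^nC_*)\cong\W(A,\sigma)/I^n(A,\sigma).
\]
The long exact homology sequence of
\[
0\longrightarrow I^nC_*/I^{n+1}C_*\longrightarrow C_*/I^{n+1}C_*\longrightarrow C_*/I^nC_*\longrightarrow0
\]
now yields (iii), with $H_1(X,\W/I^n)=H_1(C_*/I^nC_*)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main:unitary}]
The algebra $A'$ is Brauer equivalent to $A^{\otimes j}$ for some $j>0$ prime to the exponent of $A$. If $j$ is even, then the exponent is odd and can be added to $j$, so $j$ may be taken odd. By hermitian Morita equivalence, it may be assumed that $(A',\sigma')=(A^{\otimes j},\sigma^{\otimes j})$. The two algebras have the same splitting fields, so $Y=R_{Z/F}\SB(A)$ is adapted to both. By theorem \ref{main:witt}, it suffices to identify the two maps $\partial$.

Let $R$ be a field or a discrete valuation ring over $F$ with $Y(R)\neq\emptyset$. Then $A_R=\End_{Z_R}(S)$ for a free module $S$ over $Z_R=Z\otimes_FR$. By the Skolem-Noether theorem and Hilbert's theorem 90 for the semi-local ring $Z_R$, the involution $\sigma$ is adjoint to a unimodular hermitian form $b$ on $S$. The pair $(S,b)$ is unique up to isomorphism and multiplication of $b$ by some $\lambda\in R^\times$. The involution $\sigma'$ is adjoint to $b^{\otimes j}$ on $S^{\otimes j}$. For a splitting field $K$ and a $K$-line $M$, the two Morita equivalences give isomorphisms
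\[
\W(A_K,M)\xrightarrow{\ \mu\ }\W(Z_K,M)\xleftarrow{\ \mu'\ }\W(A'_K,M).
\]
Replacing $b$ by $\lambda b$ multiplies $\mu$ by $\langle\lambda\rangle$ and $\mu'$ by $\langle\lambda^j\rangle$. These factors are equal because $j$ is odd. So the $\W(K)$-linear isomorphism $\theta_K=(\mu')^{-1}\mu$ does not depend on $(S,b)$.

The maps $\theta_K$ commute with transfers between splitting fields, as is seen by choosing $(S,b)$ over the smaller field. They commute with the residue at a point $c$ of a regular curve $C\to Y$, as is seen by choosing $(S,b)$ over $\OO_{C,c}$. Hence they induce an isomorphism $H_0(Y,A)\cong H_0(Y,A')$ of $\W(F)$-modules.
\end{proof}

\end{document}
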